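\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Arbitrarily many embedded area-constrained Willmore tori\\ of small area in Riemannian three-manifolds}
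\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of embedded area-constrained Willmore tori of area $a$ in a closed Riemannian three-manifold tends to infinity as $a\to0$, if the metric is real-analytic, or the scalar curvature is a Morse function, or the Ricci tensor is anisotropic at one maximum point of the scalar curvature. For an arbitrary smooth metric the same holds along a sequence of intervals of areas of fixed logarithmic length. The surfaces come from Pinkall's Hopf tori by a Lyapunov-Schmidt reduction. To carry it out, we solve the Jacobi equation of these tori explicitly and use the Pila-Wilkie theorem to show that almost all of them are non-degenerate modulo the M\"obius group.
\end{abstract}

\begin{center}
{\bf AMS subject classification:} 49Q10, 53C21, 53C42, 35J60, 03C64.
\end{center}

\section{Introduction}

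This paper is concerned with the number of embedded area-constrained Willmore tori of a given small area in a closed Riemannian three-manifold.

Let $\Sigma$ be a closed surface in a Riemannian three-manifold $(M,g)$, with unit normal $\nu$, second fundamental form $A$ and mean curvature $H=\operatorname{tr}A$. Its \emph{Willmore energy} is
\[
W(\Sigma):=\int_\Sigma H^2\,d\sigma .
\]
The critical points of $W$ among surfaces of fixed area are the \emph{area-constrained Willmore surfaces}. They solve
\[
\Delta H+H|\mathring A|^2+H\,\Ric(\nu,\nu)=\lambda H
\]
for a constant $\lambda$, where $\mathring A$ is the trace-free part of $A$. Equivalently, they are the critical points of the Hawking mass at fixed area, see \cite{LMS}.

In $\R^3$ the energy is M\"obius invariant. The Clifford torus minimizes it among tori \cite{MN}, and is non-degenerate modulo the M\"obius group \cite{We}. Pinkall \cite{Pi} found infinitely many other embedded Willmore tori, by lifting closed elastic curves of Langer and Singer \cite{LS} through the Hopf fibration.

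In curved spaces most results concern spheres, see for instance \cite{LM,LMS,LaMo,MR}, or symmetric ambient manifolds such as the Berger spheres \cite{Ro}. Area-constrained Willmore tori in manifolds without symmetry were constructed by Ikoma, Malchiodi and Mondino, as perturbations of the Clifford torus. In \cite{IMM1} they assume an inequality between the extrema of the curvatures. The main theorem of \cite{IMM2} gives one embedded torus of each small area when $M$ is closed and orientable, the scalar curvature $\Sc$ is a Morse function, and $\Ric$ has three distinct eigenvalues at every critical point of $\Sc$. That paper also obtains two tori if $\Ric$ is anisotropic at all global extrema of $\Sc$, and a lower bound from the Morse inequalities for generic metrics. These lower bounds do not depend on the area.

Our goal is to show that the number of tori is unbounded. We denote by $Z\subset M$ the set where $\Sc$ attains its maximum.

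\begin{thm}[Unbounded multiplicity]\label{t:1}
Let $(M,g)$ be a smooth closed three-dimensional Riemannian manifold satisfying at least one of the following conditions:
\begin{enumerate}
\item[$(H1)$] $(M,g)$ is real-analytic;
\item[$(H2)$] $Z$ is finite, and $\max\Sc-\Sc\ge c\operatorname{dist}(\cdot,Z)^N$ for some $c,N>0$;
\item[$(H3)$] at some point of $Z$ the Ricci tensor is not a multiple of $g$.
\end{enumerate}
Then for every $j\in\mathbb N$ there is $a_j>0$ such that, for every $a\in(0,a_j]$, $(M,g)$ contains at least $j$ smooth embedded area-constrained Willmore tori of area $a$, with pairwise distinct energies.
\end{thm}

Without any assumption on the metric we have the following result.

\begin{thm}[Arbitrary metrics]\label{t:2}
There is a universal constant $\Lambda>1$ with the following property. For every smooth closed three-dimensional Riemannian manifold $(M,g)$ there are positive numbers $a_j\to0$ such that, for every $a\in[a_j,\Lambda a_j]$, $(M,g)$ contains at least $j$ smooth embedded area-constrained Willmore tori of area $a$, with pairwise distinct energies.
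\end{thm}

\begin{rem}
(i) If $\Sc$ is a Morse function, then $(H2)$ holds with $N=2$. The eigenvalue condition of \cite{IMM2} implies $(H3)$. So either one of the two curvature hypotheses of \cite[Theorem 1.1]{IMM2} suffices for Theorem \ref{t:1}.

(ii) Minima of $\Sc$ may be used instead of maxima, by reversing the signs in Section \ref{s:pf}.

(iii) We do not know whether the conclusion of Theorem \ref{t:1} holds for every smooth metric. In general our construction covers only the areas singled out by condition \eqref{eq:good} below.
\end{rem}

Our surfaces are modelled on the $n$-lobed Pinkall tori $\Sigma_n\subset S^3$, described in Subsection \ref{ss:pinkall}. A closed Willmore surface in $S^3$ is called \emph{non-degenerate} if each of its Jacobi fields is the normal component of a conformal vector field of $S^3$.

\begin{thm}[Non-degeneracy]\label{t:3}
For every $\delta>0$, the number of $n\le X$ for which $\Sigma_n$ is degenerate is $O(X^\delta)$ as $X\to\infty$.
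\end{thm}

\subsection*{Outline of the strategy}
The general scheme is the one of \cite{IMM1,IMM2}. A variational Lyapunov-Schmidt reduction (see \cite{AB}) leads to a function on the space of small M\"obius images of a model torus. This space is not compact, since the images can degenerate to round spheres, and one has to find a torus with less reduced energy than all the degenerate ones. Three new ingredients are needed.

The first is Theorem \ref{t:3}. We show that an extra Jacobi field on $\Sigma_n$ forces a resonance for a Lam\'e equation. A resonance is a rational point of height $O(n)$ on a fixed transcendental surface, and such points are rare by a theorem of Pila and Wilkie \cite{PW}.

The second is a test surface. For large $n$, $\Sigma_n$ is a finely corrugated Clifford torus. Suitable M\"obius images of area $4\pi$ are then corrugated spheres of a radius $\rho<1$. The energy of a round sphere sees the average of $\Sc$ over the enclosed ball, whereas that of a corrugated sphere sees the average over the sphere itself. The inequality $\rho^2<3/5$ makes the comparison favourable, even at very degenerate maxima of $\Sc$.

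The third is a form of the reduction whose errors are controlled by the local distance of $g$ from constant curvature. We let the tori degenerate by an amount depending on this distance, which may be smaller than every power of the area.

Section \ref{s:prel} contains preliminary material. Theorem \ref{t:3} is proved in Section \ref{s:nd}. Section \ref{s:deg} deals with degenerating tori and Section \ref{s:red} with the reduction. Theorems \ref{t:1} and \ref{t:2} are proved in Section \ref{s:pf}. Some computations are postponed to the Appendices.

\section{Preliminaries}\label{s:prel}

We write $g_0$ for the Euclidean metric, $B_r$ for the Euclidean ball centred at the origin, and $B(P,r)$ for geodesic balls in $M$.

\subsection{The conformal part of the energy}
Set
\[
K_0:=\tfrac16\max\Sc,\qquad T:=\Ric-\tfrac12\Sc\,g+K_0\,g,\qquad f:=\operatorname{tr}_gT=\tfrac12(\max\Sc-\Sc)\ge0 .
\]
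The tensor $T$ is divergence free. As $\dim M=3$, the difference between the curvature tensor of $g$ and the one of constant curvature $K_0$ is a linear function of $T$. For a torus $\Sigma$, the Gauss equation and the Gauss-Bonnet theorem give
\begin{equation}\label{eq:E}
\cE(\Sigma):=\tfrac14W(\Sigma)+K_0|\Sigma|_g=\cC_g(\Sigma)+\int_\Sigma T(\nu,\nu)\,d\sigma,\qquad \cC_g(\Sigma):=\tfrac12\int_\Sigma|\mathring A|^2d\sigma .
\end{equation}
Thus $\cE$ and $W$ have the same area-constrained critical points. The functional $\cC_g$ depends only on the conformal class of $g$; we omit the subscript in $\R^3$ and $S^3$, where its critical points are the Willmore surfaces.

For a closed surface $S\subset\R^3$ and a symmetric $2$-tensor $h$, put $\cD_S(h):=\frac{d}{dt}\big|_{t=0}\cC_{g_0+th}(S)$.

\begin{lem}\label{l:D}
One has $|\cD_S(h)|\le C\int_S|\mathring A|\,(|A||h|+|\nabla h|)\,d\sigma$. If $S$ is a Willmore surface, then $\cD_S(h)=0$ in each of these cases:
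\begin{enumerate}
\item[(a)] $h$ is constant;
\item[(b)] $h_{ij}=\mathsf R_{iklj}x^kx^l$ for a constant algebraic curvature tensor $\mathsf R$;
\item[(c)] $h$ is $O(3)$-invariant and $0\notin S$.
\end{enumerate}
\end{lem}

\begin{proof}
The variation of the shape operator is $O(|A||h|+|\nabla h|)$, which gives the bound. If $S$ is Willmore, $\cD_S$ vanishes on pointwise multiples of $g_0$ and on Lie derivatives $\mathcal L_Yg_0$. In each case $h$ is a sum of two such tensors near $S$. In (a) take $Y$ linear, and in (c) take $Y$ radial. In (b), $h$ is a linear combination of $|x|^2G$, $G(x,x)g_0$ and $Gx\otimes x+x\otimes Gx$ for a symmetric matrix $G$, and one takes a combination of $|x|^2Gx$ and $G(x,x)x$.
\end{proof}

\subsection{Rescaled charts}
For small $\e>0$ let $\hat g=\omega^2g_0$, with $\omega=b\,(1+K_0\e^2b^2|x|^2/4)^{-1}$. This metric has constant curvature $K_0\e^2$. Let $\hat d$ be the $\hat g$-distance from $0$, and choose $b=1+O(\e^2)$ so that $\hat d=1$ on the unit sphere $S^2$. We shall prescribe the area
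\[
a(\e):=\e^2|S^2|_{\hat g}=4\pi\e^2(1+O(\e^2)),
\]
which takes every small positive value.

Let $O(M)$ be the compact manifold of all linear isometries $R:\R^3\to T_PM$, $P\in M$. The letter $P$ will denote the base point of $R$. We define $\phi_R$, $h_R$ and $T_R$ by
\[
\phi_R(x):=\exp_P\Big(\e\,\hat d(x)\,\frac{Rx}{|x|}\Big),\qquad \e^{-2}\phi_R^*g=\omega^2(g_0+h_R),\qquad T_R:=\phi_R^*T,
\]
and we set
\[
\beta(R,r):=\|h_R\|_{C^6(B_r)}+\|T_R\|_{C^6(B_r)} .
\]

\begin{lem}\label{l:chart}
Fix $r_0>0$. For small $\e$ the following hold, uniformly in $R$ and in $r\le r_0$.
\begin{enumerate}
\item[(i)] For every $j$, $h_R$ and $T_R$ are $O(\e^2)$ in $C^j(B_{r_0})$, and $h_R$ differs by $O(\e^3)$ from a tensor as in Lemma \ref{l:D}(b).
\item[(ii)] Move $R$ by parallel transport, with $P$ having velocity $\e Re_i$, and let $Y_i$ be the resulting variation of $\phi_R$, pulled back to $B_{r_0}$. There are Killing fields $\hat Y_i=e_i+O(\e^2)$ of $\hat g$ such that
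\[
\|h_R\|_{C^0(B_r)}+\|Y_i-\hat Y_i\|_{C^0(B_r)}\le C\|T_R\|_{C^0(B_r)} .
\]
\item[(iii)] For every $\vartheta\in(0,1)$, $j\ge1$ and $\frac12\le r\le r'\le r_0$,
\[
\beta(R,r')\le C_{\vartheta,j}\Big(\|T_R\|_{L^1(B_r)}^{1-\vartheta}+\e^2(r'-r)^j\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the usual expansion in normal coordinates. The differential of $\phi_R$ and its variation in (ii) are both given by Jacobi fields along radial geodesics. In parallel frames, the Jacobi equations of $\e^{-2}g$ and of $\hat g$ have coefficients which differ by $O(\|T_R\|_{C^0(B_r)})$, and the initial data agree. For $\hat g$ the variation is an infinitesimal transvection. This proves (ii).

By (i), all derivatives of $T_R$ and $h_R$ are bounded. The Gagliardo-Nirenberg inequality, applied first to $T_R$ and then, using (ii), to $h_R$, bounds any fixed $C^l(B_r)$ norm of these tensors by $C\|T_R\|_{L^1(B_r)}^{1-\vartheta}$. Taylor's formula at the points of $\pa B_r$, with the remainder estimated by (i), gives (iii).
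\end{proof}

\subsection{Pinkall's tori}\label{ss:pinkall}
We recall the construction of \cite{Pi,LS}, with the asymptotics that we need. Given a function $k(s)$, let $\gamma:\R\to\C^2$ solve $\gamma''=ik\gamma'-\gamma$, with $(\gamma,\gamma')$ a unitary frame. Then $X(s,t)=e^{it}\gamma(s)$ is a surface in $S^3$ with metric $ds^2+dt^2$ and normal $\nu=ie^{it}\gamma'$, and
\[
A=\begin{pmatrix}k&1\\1&0\end{pmatrix},\qquad H=k,\qquad |\mathring A|^2=Q:=\tfrac12k^2+2 .
\]
It is Willmore if and only if $k''+Qk=0$. For $0<\tau\le\frac14$ we take the solution
\[
k(s)=\frac{2p}{\tau}\cn\Big(\frac s\tau,p\Big),\qquad p^2=\tfrac12-\tau^2,\quad q^2=\tfrac12+\tau^2 .
\]
It satisfies $k'^2+Q^2=\tau^{-4}$ and has period $\ell=4\tau\KK$. Here $\KK$ and $\EE$ are the complete elliptic integrals of modulus $p$. At modulus $1/\sqrt2$ one has $\cn''=-\cn^3$ and $2(\cn')^2=1-\cn^4$. Hence the mean values over a period satisfy
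\begin{equation}\label{eq:rho}
\overline{\cn^4}=\tfrac13,\qquad \rho^2:=\overline{\cn^2}=\big(2\EE/\KK-1\big)\big|_{\tau=0}\le\tfrac1{\sqrt3}<\tfrac35 .
\end{equation}

For $m>0$ consider the Lam\'e equation
\begin{equation}\label{eq:lame}
\psi''+(Q-m^2)\psi=0 .
\end{equation}
We solve it by Hermite's method \cite[Chapter XXIII]{WW}. Put
\[
\Pi:=k^2+4m^2,\qquad J^2:=(p^2+m^2\tau^2)(q^2-m^2\tau^2),\qquad w:=4m\tau^{-2}J .
\]
Then $2\Pi\Pi''-\Pi'^2+4(Q-m^2)\Pi^2=4w^2$, so $\psi_\pm=\Pi^{1/2}\exp(\pm iw\int\Pi^{-1})$ are solutions. For $m>q/\tau$, the Floquet multipliers over the period $\ell$ are therefore positive and different from $1$. For $m\le q/\tau$ we take $J\ge0$, and they are $e^{\pm i\Theta}$, where
\[
\Theta(\tau,m):=2\pi-w\int_0^\ell\Pi^{-1}ds .
\]
In Appendix I we check that $\Theta(\tau,0^+)=0$, $\Theta(\tau,q/\tau)=2\pi$, and
\begin{equation}\label{eq:dTheta}
\begin{aligned}
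\pa_m\Theta&=\frac{4\tau}{J}\big(\EE-(q^2-m^2\tau^2)\KK\big)>0,\\
\pa_\tau\Theta&=\frac{m}{p^2q^2J}\Big(\big(1-4(m^2-1)\tau^4\big)\EE-\big(1-2(m^2-1)\tau^2\big)q^2\KK\Big).
\end{aligned}
\end{equation}
In particular $\theta(\tau):=\Theta(\tau,1)$ satisfies
\begin{equation}\label{eq:theta}
\theta(0^+)=0,\qquad \theta'=\frac{2(\EE-q^2\KK)}{p^2q^2}=4\frac{d\KK}{d(p^2)}>0,\qquad \theta=(1+o(1))\rho^2\ell\quad\text{as }\tau\to0 .
\end{equation}

If $\gamma''=ik\gamma'-\gamma$, then $\psi=i\gamma'+\frac k2\gamma$ solves \eqref{eq:lame} with $m=1$. This correspondence is injective, since $2\psi'-ik\psi=(k'-iQ)\gamma$. After a unitary change of coordinates, depending smoothly on $\tau$, we thus have
\begin{equation}\label{eq:mon}
\gamma(s+\ell)=\operatorname{diag}(e^{i\theta},e^{-i\theta})\,\gamma(s).
\end{equation}
For large $n$ define $\tau_n$ by $\theta(\tau_n)=\pi/n$. For $\tau=\tau_n$ the map $X$ descends to the quotient of $\R^2$ by the lattice generated by $(0,2\pi)$ and $(n\ell,\pi)$. This torus is $\Sigma_n$. Note that $n\ell\to\pi/\rho^2$.

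\begin{lem}\label{l:pinkall}
For large $n$ the torus $\Sigma_n$ is embedded. As $n\to\infty$, $\cC(\Sigma_n)\to\infty$ and $\Sigma_n$ converges in Hausdorff distance to the Clifford torus $\T=\{|z_1|=|z_2|\}$. Moreover, as tensor-valued measures,
\begin{equation}\label{eq:weak}
\nu\otimes\nu\,d\sigma_{\Sigma_n}\rightharpoonup\rho^{-2}\big(\tfrac13\,\nu\otimes\nu+\tfrac23\,\mathbf e\otimes\mathbf e\big)\,d\sigma_\T,
\end{equation}
where $\mathbf e$ is a unit tangent field of $\T$ orthogonal to the Hopf fibres.
\end{lem}

\begin{proof}
The Hopf projection $\bar\gamma$ of $\gamma$ is a unit speed curve with geodesic curvature $k$ on the sphere of radius $\frac12$. Let $(\mathbf t,\mathbf n)$ be its frame. The unit vector
\[
\mathbf v:=\tau^2\big(k'\mathbf t-(Q-4)\mathbf n+4k\bar\gamma\big)
\]
is constant. By \eqref{eq:mon}, the shift $s\mapsto s+\ell$ acts on $\bar\gamma$ as a rotation of angle $2\pi/n$, and its axis must be $\mathbf v$. As $\la\bar\gamma,\mathbf v\ra=\tau^2k=O(\tau)$, the curve converges to the equator. With $\mathbf e$ a suitably oriented unit tangent to the parallels and $\cn=\cn(s/\tau,p)$, we also get
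\[
\mathbf t=\cn^2\mathbf e+\sqrt2\cn'\mathbf v+O(\tau),\qquad \mathbf n=\sqrt2\cn'\mathbf e-\cn^2\mathbf v+O(\tau).
\]
Averaging $\mathbf n\otimes\mathbf n$ over each period gives \eqref{eq:weak}, by \eqref{eq:rho}. Since $\tau^2Q=\cn^2+O(\tau^2)$, the energies diverge.

As $|k|\le C/\tau$, there is $c>0$ such that arcs of length at most $c\tau$ are embedded. The longitude of $\bar\gamma$ has derivative $2\cn^2+O(\tau)$. So for small $\tau$ its increment is positive on every longer arc, and equals $2\pi/n$ over a period. A double point would split $\bar\gamma$ into two loops whose increments are positive multiples of $2\pi$ with sum $2\pi$. This is impossible.
\end{proof}

\section{Non-degeneracy of Pinkall's tori}\label{s:nd}

In this section we compute all the Floquet multipliers of the Jacobi operator, and then show that they are rarely resonant.

\subsection{The Jacobi equation}
Let $L$ be the linearization of $\Delta H+|\mathring A|^2H$. Under a normal variation $u\nu$ in $S^3$,
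\begin{gather*}
\dot H=\Delta u+(|A|^2+2)u,\qquad (|\mathring A|^2)^{\cdot}=2\la\mathring A,\nabla^2u\ra+2H|\mathring A|^2u,\\
\dot\Delta H=2u\la A,\nabla^2H\ra+2\mathring A(\nabla u,\nabla H)+u|\nabla H|^2 .
\end{gather*}
Using $k''=-Qk$ we obtain
\begin{equation}\label{eq:L}
Lu=\Delta^2u+\big((5Q-4)u_s\big)_s+(Q+4)u_{tt}+4ku_{st}+2k'u_t+(3k'^2-2Q^2+8Q)u .
\end{equation}
Let $L_m$ be the fourth order ordinary differential operator obtained by replacing $\pa_t$ with $im$.

Put $\kappa:=4-m^2$. Besides \eqref{eq:lame} we consider the Frenet system
\begin{equation}\label{eq:frenet}
x'=ky+z,\qquad y'=-kx,\qquad z'=-\kappa x .
\end{equation}
It has the first integrals $I:=k'x-(Q-\kappa)y-kz$ and $I_2:=\kappa(x^2+y^2)+z^2$. The next identities are verified in Appendix II. They are suggested by the squared eigenfunction method of soliton theory and by the associated family of a Willmore surface (see \cite{BPP}).

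\begin{lem}\label{l:id}
(i) If $(x,y,z)$ solves \eqref{eq:frenet}, then $L_m(2x-imy)=-im\kappa I$.

(ii) If $\psi$ solves \eqref{eq:lame} and $\chi:=k'\psi-k\psi'$, then $L_mu=0$ for
\[
u=\big(k'+imQ+2im(m^2-1)\big)\chi-2m^2\big(imk'-Q+2(m^2-1)\big)\psi .
\]
\end{lem}

Let $\Gamma:=(\tau^{-4}+\kappa^2-4\kappa)^{1/2}$ and $\Omega:=k'^2+(Q-\kappa)^2=\Gamma^2-\kappa k^2$. Suppose that $m>2$ or $m=1$, so that $\Omega>0$. The conditions $I=I_2=0$ define two lines of solutions of \eqref{eq:frenet}, along which $\Omega x=\big(kk'\mp i\kappa^{-1/2}\Gamma(Q-\kappa)\big)z$. Integrating $z'=-\kappa x$, we see that the multipliers of \eqref{eq:frenet} on the plane $\{I=0\}$ are $e^{\pm i\Xi_m}$, where
\begin{equation}\label{eq:Xi}
\Xi_m=\sqrt\kappa\,\Gamma\int_0^\ell\frac{Q-\kappa}{\Omega}\,ds .
\end{equation}
For $m>2$ we have $\kappa<0$, so these multipliers are positive and different from $1$.

\begin{pro}\label{p:mult}
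For every $m$, the four Floquet multipliers of $L_m$, counted with multiplicity, are the two of \eqref{eq:lame} and the two of \eqref{eq:frenet} on $\{I=0\}$.
\end{pro}

\begin{proof}
The characteristic polynomials of the monodromies are entire in $m$; on $\{I=0\}$ this polynomial is the one of \eqref{eq:frenet} with a root $1$ removed. So we may assume $2<m<q/\tau$ and $\Theta\ne\pi$. Then the four numbers are distinct, and it suffices to see that Lemma \ref{l:id} sends the corresponding Floquet solutions to non-zero functions. The Floquet solutions of \eqref{eq:frenet} can be taken real, and then $2x-imy\not\equiv0$. For $\psi=\psi_\pm$, at a zero of $k$ we have $u=4\tau^{-4}J^2\psi_\pm\neq0$.
\end{proof}

\subsection{Counting the resonances}
We call $n$ \emph{resonant} if $\Theta(\tau_n,m)\in\frac\pi n\Z$ for some integer $m$ with $2\le m\le q/\tau_n$. Recall that the height of a rational point is the largest absolute value of the numerators and denominators of its coordinates, in lowest terms.

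\begin{thm}[{\cite[Theorem 1.8]{PW}}]\label{t:PW}
Let $\mathcal Y\subset\R^d$ be definable in an o-minimal structure over the real field, and suppose that $\mathcal Y$ contains no connected semialgebraic set of positive dimension. Then, for every $\delta>0$, $\mathcal Y$ contains $O(X^\delta)$ rational points of height at most $X$.
\end{thm}

We use the o-minimal structure of globally subanalytic sets \cite{vdD}.

\begin{lem}\label{l:indep}
The functions $\KK$, $\EE$, $\theta$ are algebraically independent over $\C(\tau)$.
\end{lem}

\begin{proof}
For $\KK$ and $\EE$ this is classical. Indeed, as a function of $z=p^2$, $\KK$ solves Legendre's equation, whose monodromy group is Zariski dense in $SL_2(\C)$, and $\C(z,\KK,\EE)=\C(z,\KK,d\KK/dz)$.

By \eqref{eq:theta}, $\theta$ extends to an odd increasing analytic function on $[\tau_-,\tau_+]$, where $\tau_\pm=\pm1/\sqrt2$. Continue the three functions along a loop from $\tau=0$ around $i/\sqrt2$, that is around $z=1$. We get branches $\tilde\KK,\tilde\EE,\tilde\theta$. Near $z=0$, $\tilde\KK$ equals $c_0\KK\log z$ plus a holomorphic function, with $c_0\ne0$. So near $\tau_\pm$
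\[
\tilde\theta'=c_0\theta'\log z+4c_0\KK/z+\text{holomorphic}.
\]
Let $\Gamma_\pm$ be the loop which goes from $0$ along the real axis, turns once positively around $\tau_\pm$, and returns. The two loops have homotopic images in the punctured $z$-plane, so they act in the same way on $\tilde\KK$ and $\tilde\EE$. The residue of $4\KK/z$ at $\tau_\pm$ is $\mp\sqrt2\pi$. Hence $\Gamma_\pm$ adds to $\tilde\theta$ the function
\[
2\pi ic_0\big(\theta\mp(\theta(\tau_+)+\sqrt2\pi)\big).
\]
Therefore $\Gamma_+$ followed by $\Gamma_-^{-1}$ fixes $\tilde\KK,\tilde\EE$ and adds a non-zero constant to $\tilde\theta$. A polynomial over $\C(\tau,\tilde\KK,\tilde\EE)$ vanishing at $\tilde\theta$ thus has infinitely many roots, and is zero.
\end{proof}

\begin{pro}\label{p:res}
For every $\delta>0$ there are $O(X^\delta)$ resonant integers $n\le X$.
\end{pro}

\begin{proof}
Consider
\[
\mathcal Y:=\big\{\big(\theta(\tau)/\pi,\ m,\ \Theta(\tau,m)/\pi\big)\;:\;0<\tau\le\tfrac14,\ 2\le m\le q/\tau\big\}.
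\]
Each resonant $n$ gives a rational point of $\mathcal Y$ with first coordinate $1/n$ and height $O(n)$. So it suffices to check the assumptions of Theorem \ref{t:PW}. Writing $m\tau=q\sin\varphi$, we get from \eqref{eq:dTheta}
\[
\Theta=4\int_0^\varphi\frac{\EE-q^2\KK\cos^2v}{\sqrt{p^2+q^2\sin^2v}}\,dv .
\]
This is analytic in $(\tau,\varphi)$ near $[0,\frac14]\times[0,\frac\pi2]$. Hence $\mathcal Y$ is globally subanalytic.

Suppose that $\mathcal Y$ contains a semialgebraic arc. If $\tau$ is constant on it, then $\Theta(\tau,\cdot)$ is an algebraic function. This is false, because by \eqref{eq:dTheta} continuation around the segment $[-q/\tau,q/\tau]$ changes it by $\pm8\pi$.

Otherwise, on a subarc, $m=\mu_1(\theta)$ and $\Theta=\mu_2(\theta)$ with $\mu_1,\mu_2$ algebraic and analytic. Lemma \ref{l:indep} excludes $m\equiv q/\tau$, so we may assume $m<q/\tau$. Differentiation in $\tau$ gives
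\[
\mu_2'(\theta)\,\theta'=\mu_1'(\theta)\,\theta'\,\pa_m\Theta+\pa_\tau\Theta .
\]
By \eqref{eq:dTheta} and \eqref{eq:theta}, $\theta'$, $\pa_m\Theta$ and $\pa_\tau\Theta$ are non-zero linear forms in $(\KK,\EE)$, with coefficients algebraic over $\C(\tau,\theta)$. By Lemma \ref{l:indep} the last equation is an identity of polynomials in $\KK,\EE$. Its quadratic part gives $\mu_1'=0$. Its linear part says that $\pa_\tau\Theta$ is proportional to $\EE-q^2\KK$, that is $(m^2-1)(2\tau^2-4\tau^4)=0$. This contradicts $m\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
By Proposition \ref{p:res} it suffices to show that $\Sigma_n$ is non-degenerate when $n$ is large and not resonant.

A conformal field of $S^3$ tangent to $\Sigma_n$ restricts to a conformal field of a flat torus, hence to a constant field. It preserves $|\mathring A|^2d\sigma=Q\,ds\,dt$, so it is a multiple of $\pa_t$. A non-zero conformal field does not vanish on a surface. Therefore only the multiples of the Hopf field are tangent to $\Sigma_n$, and the conformal fields give a $9$-dimensional subspace of $\ker L$.

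By Fourier expansion in $t$, $\dim\ker L=d_0+2\sum_{m\ge1}d_m$, where $d_m$ is the complex dimension of the space of solutions of
\[
L_mu=0,\qquad u(s+n\ell)=(-1)^mu(s).
\]
The number $d_m$ is at most the number of multipliers $\zeta$ with $\zeta^n=(-1)^m$. We apply Proposition \ref{p:mult}.

\smallskip\noindent$\bullet$ If $m\ge3$, each multiplier is either positive and different from $1$, or equal to $e^{\pm i\Theta}$ with $n\Theta\notin\pi\Z$. So $d_m=0$.

\smallskip\noindent$\bullet$ If $m=2$, the two multipliers of \eqref{eq:lame} do not contribute, for the same reason. Since $\kappa=0$, Lemma \ref{l:id}(i) shows that all solutions of $u'=iku+\text{const}$ lie in $\ker L_2$. They are spanned by $u_1=k'+iQ$ and $u_2=u_1\int_0^s\bar u_1$, which account for the other two multipliers. As $Q>0$, $u_2$ is unbounded. So $d_2\le1$.

\smallskip\noindent$\bullet$ If $m=1$, then \eqref{eq:Xi} gives $\Xi_1=(1+o(1))\sqrt3\,\rho^2\ell$. Thus $n\Xi_1\to\sqrt3\pi$, and $d_1\le2$ for large $n$.

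\smallskip\noindent$\bullet$ If $m=0$, the normal component $u$ of $\pa_\tau X$ solves $L_0u=0$. Differentiating \eqref{eq:mon}, we find that $u(s+\ell)-u(s)$ is $\theta'$ times the normal component of the Killing field $\operatorname{diag}(i,-i)$. The latter function is $\ell$-periodic and not identically zero. So $u$ is unbounded and $d_0\le3$.

\smallskip
Altogether $\dim\ker L\le3+4+2=9$. \qed

\section{On degenerating tori}\label{s:deg}

Fix an embedded Willmore torus $\Sigma\subset S^3$. Let $\cM=\cM(\Sigma)$ be the set of M\"obius maps $F:S^3\to\R^3\cup\{\infty\}$ whose pole $F^{-1}(\infty)$ is not on $\Sigma$, and for which $F(\Sigma)$ has area $4\pi$ and barycentre $0$. It is an $O(3)$-bundle over $S^3\setminus\Sigma$. We denote by $\xi=\xi(F)$ the distance from the pole to $\Sigma$. The sets $\{\xi\ge\xi_0\}$, $\xi_0>0$, are compact. The next lemma should be compared with the analysis of the Clifford torus in \cite{IMM1}.

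\begin{lem}\label{l:deg}
There is $C=C(\Sigma)$ such that, for $F\in\cM$, the surface $F(\Sigma)$ lies in $B:=B_{1+C\sqrt\xi}$, and every symmetric $2$-tensor $h$ satisfies
\[
\Big|\int_{F(\Sigma)}h(\nu,\nu)\,d\sigma-\int_{S^2}h(\nu,\nu)\,d\sigma\Big|+|\cD_{F(\Sigma)}(h)|\le C\sqrt\xi\,\|h\|_{C^1(B)} .
\]
On the $\xi/2$-neighbourhood of $\Sigma$ one has $|(dF)^{-1}|\le C\xi^{-1}$ and $|\nabla^jF|\le C_j\xi^{-j}$.
\end{lem}

\begin{proof}
By compactness we may assume $\xi$ small. By a fixed stereographic projection we regard $\Sigma$ as a surface in $\R^3$. The pole $z$ is then at a distance $d$ from $\Sigma$ which is comparable to $\xi$. Up to a similarity, $F$ equals
\[
\tilde F(y)=2w/|w|^2,\qquad w=(y-z)/d .
\]
After a rotation, $\Sigma$ is near $z$ a graph $w=(v,-1+\varphi(v))$, with $|\varphi|\le Cd|v|^2$ and $|\nabla\varphi|\le Cd|v|$. The inversion sends the plane $w_3=-1$ to a unit sphere through $0$. On $\{|v|\le d^{-1/2}\}$, the images of the graph and of the plane differ by $O(\sqrt d)$ in position and in normal, and the ratio of their area elements is $1+O(\sqrt d)$.

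Since $|d\tilde F|=2d|y-z|^{-2}$, the rest of $\Sigma$ is sent to a subset of $B_{C\sqrt d}$ of area $O(d)$. The same holds for the rest of the plane. So the area and barycentre of $\tilde F(\Sigma)$ are within $O(\sqrt d)$ of those of the sphere. This proves everything except the bound on $\cD$.

The measure $|\mathring A|^2d\sigma$ is M\"obius invariant, and by Gauss-Bonnet so is the number $\int|A|^2d\sigma$. Therefore
\[
\int_{\tilde F(\Sigma)}|\mathring A|\,d\sigma\le C\int_\Sigma\frac{d}{|y-z|^2}\le Cd|\log d|,\qquad
\int_{\tilde F(\Sigma)}|\mathring A|^2|x|^2d\sigma\le Cd^2|\log d| .
\]
By Lemma \ref{l:D}(a) we may subtract from $h$ its value at the point corresponding to $x=0$. The bound in Lemma \ref{l:D} and the Cauchy-Schwarz inequality conclude the proof.
\end{proof}

We next construct the corrugated spheres. Let $\varsigma_r$ be the uniform probability measure on $\pa B_r$.

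\begin{pro}\label{p:test}
There are $F_n\in\cM(\Sigma_n)$ such that $\xi(F_n)\to0$ and $F_n(\Sigma_n)\to\pa B_\rho$ in Hausdorff distance. Moreover, if $\mu_n$ is the measure $\nu\otimes\nu\,d\sigma$ of $F_n(\Sigma_n)$ and $\bar\mu_n$ is its average under $O(3)$, then
\[
\mu_n(\R^3)\to4\pi\operatorname{diag}\big(\tfrac49,\tfrac29,\tfrac13\big),\qquad \bar\mu_n\rightharpoonup\tfrac{4\pi}3\,\mathrm{Id}\;\varsigma_\rho .
\]
\end{pro}

\begin{proof}
The convergence in Lemma \ref{l:pinkall} is preserved by any fixed $F\in\cM(\T)$, with $\mathbf e$ replaced by its normalized image. Let the pole of $F$ tend to a point of $\T$. By the proof of Lemma \ref{l:deg}, $F(\T)$ converges to $S^2$, and the image of $\mathbf e$ converges, away from one point, to the normalized image of a constant field on a plane under an inversion. In suitable coordinates this is
\[
\mathbf e_*(x)=e_1-\frac{x_1(x-e_3)}{1-x_3},\qquad x\in S^2 .
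\]
We dilate by $\rho$ and take a diagonal sequence. This gives M\"obius images of $\Sigma_n$ whose measures $\nu\otimes\nu\,d\sigma$ converge to
\[
4\pi\big(\tfrac13\,\nu\otimes\nu+\tfrac23\,\mathbf e_*\otimes\mathbf e_*\big)\,\varsigma_\rho .
\]
Taking traces, the areas tend to $4\pi$ and the barycentres to $0$. So we can normalize without changing the limit.

The last two components of $\mathbf e_*$ are $-x_1x_2/(1-x_3)$ and $x_1$, with mean squares $\frac16$ and $\frac13$. By symmetry the mean of $\mathbf e_*\otimes\mathbf e_*$ is then $\operatorname{diag}(\frac12,\frac16,\frac13)$, which gives the first limit. Averaging under $O(3)$ replaces $\mathbf e_*\otimes\mathbf e_*$ by $\frac12(\mathrm{Id}-\nu\otimes\nu)$, which gives the second.
\end{proof}

\section{Finite-dimensional reduction}\label{s:red}

In this section $\Sigma\subset S^3$ is a fixed non-degenerate embedded Willmore torus. Constants depend on $\Sigma$ and $(M,g)$, but not on $\e$, $R$ or $F$.

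For $F\in\cM$ let $S_F:=\lambda_0F(\Sigma)$, where $\lambda_0=1+O(\e^2)$ is determined by $|S_F|_{\hat g}=|S^2|_{\hat g}$. Lemma \ref{l:deg}, applied to $h=\hat g$, also gives $\lambda_0=1+O(\sqrt\xi)$. Hence that lemma remains true for $S_F$. We put
\[
r(F):=\max_{S_F}|x|+\xi(F)\le1+C\sqrt\xi,\qquad \beta:=\beta(R,r(F)).
\]

\begin{pro}\label{p:red}
There are $c,C>0$ and an integer $N\ge1$ such that, for small $\e$, the following holds on the open set
\[
\mathcal U:=\{(R,F)\in O(M)\times\cM\;:\;\beta<c\,\xi^N\}.
\]
There is a smooth family of embedded tori $\Sigma_{R,F}\subset M$ of area $a(\e)$ such that $\Phi(R,F):=\cE(\Sigma_{R,F})-\cC(\Sigma)$ satisfies
\begin{equation}\label{eq:exp}
\Big|\Phi(R,F)-\cD_{S_F}(h_R)-\int_{S_F}T_R(\nu,\nu)\,d\sigma\Big|\le C\xi^{-N}\beta^2,
\end{equation}
where $\nu$ and $d\sigma$ are Euclidean. If $(R,F)$ is a critical point of $\Phi$, then $\Sigma_{R,F}$ is a smooth area-constrained Willmore torus.
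\end{pro}

\begin{proof}
Below, $N_0,N_1,N_2,N_3$ are fixed exponents. At the end $N$ is chosen large and $c$ small.

\medskip\noindent\textbf{Step 1:} {\sl The auxiliary equation.}
Let $\Sigma_u\subset S^3$ be the normal graph of $u\in C^{4,1/2}(\Sigma)$, with $\|u\|\le c_0\xi^{N_0}$. For $\lambda\in[\frac12,2]$ write
\[
\mathcal A(u,\lambda):=\e^{-2}|\phi_R(\lambda F(\Sigma_u))|_g,\qquad \cE\big(\phi_R(\lambda F(\Sigma_u))\big)=\cC(\Sigma_u)+\cR(u,\lambda).
\]
If $c_0$ is small and $N_0$ is large, these surfaces are embedded and $\pa_\lambda\mathcal A\ge1$. The equation $\mathcal A=\e^{-2}a(\e)$ then determines $\lambda=\lambda(u)$. Moreover $|\lambda(0)-\lambda_0|\le C\beta$, and on $\mathcal U$ the surface $\lambda(u)F(\Sigma_u)$ stays in $B_{r(F)}$.

By \eqref{eq:E} and conformal invariance, $\cR$ is the integral over $\Sigma$ of a smooth function of the $2$-jets of $u$ and $\lambda F$ and of the $1$-jet of $(h_R,T_R)$. This function vanishes when the latter jet does. The $L^2(\Sigma)$-gradient of $u\mapsto\cR(u,\lambda(u))$ is
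\[
\nabla_u\cR-\frac{\pa_\lambda\cR}{\pa_\lambda\mathcal A}\,\nabla_u\mathcal A .
\]
By the bounds on $F$ in Lemma \ref{l:deg}, this map from $C^{4,1/2}$ to $C^{0,1/2}$ and its differential are bounded by $C\xi^{-N_1}\beta$.

The gradient of $u\mapsto\cC(\Sigma_u)$ is a smooth map independent of $\e,R,F$, and vanishes at $0$. Its differential there is a self-adjoint elliptic operator. Let $\cK$ be the kernel; the operator is invertible on $\cK^\perp$. The contraction principle gives a unique small $u=u(R,F)\in\cK^\perp$ such that the gradient $\zeta$ of $\cC(\Sigma_u)+\cR(u,\lambda(u))$ lies in $\cK$. The function $u$ depends smoothly on $(R,F)$, and
\[
\|u\|_{C^{4,1/2}}\le C\xi^{-N_1}\beta .
\]
We set $S:=\lambda(u)F(\Sigma_u)$ and $\Sigma_{R,F}:=\phi_R(S)$.

Up to errors $O(\xi^{-N_2}\beta^2)$, we may now replace in $\Phi$ first $u$ by $0$, then $\lambda(0)$ by $\lambda_0$, and finally $\cR(0,\lambda_0)$ by its linear part in $(h_R,T_R)$. Since $\nu\otimes\nu\,d\sigma$ is the same for $\hat g$ and $g_0$, this gives \eqref{eq:exp}.

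\medskip\noindent\textbf{Step 2:} {\sl Critical points.}
For a vector field $Y$ along $S$, let $\cF(Y)$ be the first variation of $\cE-\mu\,\mathrm{Area}$ in the direction $Y$, in the chart $\phi_R$. We choose $\mu$ so that $\cF$ vanishes on the dilation field $x$. Then
\[
\cF(Y)=\int_\Sigma\zeta\,\varphi_Y\,d\sigma,
\]
where $\varphi_Y$ is the variation of the graph function induced by $Y$ at fixed $\lambda$. In particular $|\cF(Y)|\le C\xi^{-1}\|\zeta\|_{L^2}\sup_S|Y|$. We must show that $\zeta=0$ when $d\Phi=0$; smoothness then follows from elliptic regularity.

The derivatives of $u(R,F)$ lie in $\cK^\perp$, while $\zeta\in\cK$. So $d\Phi$ can be computed with $u$ frozen. Moving $R$ by parallel transport gives $\cF(Y_i)=0$. By Lemma \ref{l:chart}(ii),
\[
|\cF(\hat Y_i)|\le C\xi^{-1}\beta\|\zeta\|_{L^2}.
\]
For a conformal field $Y$ of $\R^3$, let $\mathcal B(Y)\in\R^4$ be the first variation of the area and barycentre of $\lambda(u)F(\Sigma)$. Moving $F$ gives $\cF=0$ on $\ker\mathcal B$. Fix a norm $|\cdot|$ on conformal fields. The map $\mathcal B$ is uniformly bounded, since the surfaces have bounded area and lie in a fixed ball. It is uniformly invertible on the span of $x$ and the $\hat Y_i$, since $\hat Y_i=e_i+O(\e^2)$. Hence every conformal field satisfies
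\[
|\cF(Y)|\le C\xi^{-1}\beta\,|Y|\,\|\zeta\|_{L^2}.
\]
By non-degeneracy, $\zeta$ is the normal component of a conformal field of $S^3$ of norm at most $C\|\zeta\|_{L^2}$. Let $Y$ be its image under $\lambda(u)F$. Then $\varphi_Y=\zeta+O(\|u\|_{C^1}\|\zeta\|_{L^2})$, and so
\[
\tfrac12\|\zeta\|^2_{L^2}\le\cF(Y)\le C\xi^{-N_3}\beta\,\|\zeta\|^2_{L^2}.
\]
On $\mathcal U$ this forces $\zeta=0$.
\end{proof}

\section{Proof of the main theorems}\label{s:pf}

\subsection{Good radii}
Define
\[
V(r):=\min_{P\in M}\int_{B(P,r)}f\,dv_g .
\]
This function is continuous and non-decreasing. As $f\ge0$ is smooth and has a zero, $0\le V(r)\le Cr^5$.

By \eqref{eq:rho} we have $10\rho^4<6\rho^2$ and $\rho<e^{-1/5}$. So we can fix universal constants $\delta>0$, $\Lambda>1$ and $c_*$ such that, with $\rho_\pm:=\rho\pm\delta$,
\[
\Lambda\rho_+<e^{-1/5},\qquad 5(\Lambda\rho_+)^4(\Lambda\rho_+-\rho_-)<c_*<6\rho\rho_-\delta .
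\]
For $0<x\le e^{-1/5}$ the function $D\mapsto Dx^{D-1}$ decreases on $[5,\infty)$. By the mean value theorem,
\begin{equation}\label{eq:cstar}
(\Lambda\rho_+)^D-\rho_-^D<c_*\qquad\text{for all }D\ge5 .
\end{equation}
We call $\e$ \emph{good} if
\begin{equation}\label{eq:good}
V(\rho_+\e)-V(\rho_-\e)\le c_*V(\e).
\end{equation}

\begin{lem}\label{l:good}
(i) Under $(H1)$ or $(H2)$, every small $\e$ is good.

(ii) For every smooth metric there are $r_j\to0$ such that all $\e\in[r_j,\Lambda r_j]$ are good.
\end{lem}

\begin{proof}
Both claims are trivial if $V$ vanishes at some $r>0$, so assume $V>0$.

(i) By \eqref{eq:cstar} it suffices to show that $V(r)=(c+o(1))r^D$ for some $c>0$ and some $D$; necessarily $D\ge5$. Every positive globally subanalytic function of one variable has such an expansion \cite{vdD}. The function $v(P,r):=\int_{B(P,r)}f$ extends smoothly across $r=0$. Under $(H1)$ it is analytic, so $V$ is subanalytic and we are done.

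Under $(H2)$ we may take $N\ge2$ an integer, and $v(P,r)\ge cr^3(r+\operatorname{dist}(P,Z))^N$. So $V(r)\ge cr^{N+3}$, and the minimum is attained where $\operatorname{dist}(P,Z)\le Cr^{2/N}$. On this region, in normal coordinates at the points of $Z$, $v$ differs by $o(r^{N+3})$ from a Taylor polynomial of high degree. Hence $V$ is asymptotic to a semialgebraic function.

(ii) Put $b:=\Lambda\rho_+$. By monotonicity it suffices to find arbitrarily small $r$ with
\begin{equation}\label{eq:good2}
V(br)-V(\rho_-r)\le c_*V(r).
\end{equation}
Suppose that there are none. Then $V(br)>c_*V(r)$ for small $r$, so that
\[
D:=\limsup_{r\to0}\frac{\log V(r)}{\log r}\in[5,\infty).
\]
We argue as in the construction of P\'olya peaks. The function $G(t):=\log V(e^{-t})+Dt$ satisfies $\liminf_{t\to\infty}G(t)/t=0$. Take $t_j\to\infty$ with $G(t_j)/t_j\to0$. For $\vartheta>0$, the function $G(t)+\vartheta|t-t_j|$ attains its minimum over $t\ge0$ at some $t_j'$. This minimum is at most $G(t_j)=o(t_j)$, so $t_j'\to\infty$. Moreover $G(t)\ge G(t_j')-\vartheta|t-t_j'|$ for all $t\ge0$. For $r=e^{-t_j'}/b$ this gives
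\[
V(r)\ge(1-C\vartheta)\,b^{-D}V(br),\qquad V(\rho_-r)\ge(1-C\vartheta)(\rho_-/b)^DV(br).
\]
Thus $V(br)-V(\rho_-r)\le(b^D-\rho_-^D+C\vartheta)V(r)$. For small $\vartheta$, \eqref{eq:cstar} yields \eqref{eq:good2}, a contradiction.
\end{proof}

\subsection{Minimization of the reduced energy}
Let $t_1\le t_2\le t_3$ be the eigenvalues of $T$. We shall distinguish whether or not
\begin{equation}\label{eq:aniso}
t_3-t_1>4f\qquad\text{at some point }P_0\in M .
\end{equation}
Notice that $(H3)$ implies \eqref{eq:aniso}.

\begin{pro}\label{p:main}
There is $n_0$ with the following property. Let $n\ge n_0$, and let $\Sigma_n$ be non-degenerate. Let $\e$ be small, depending on $n$ and $(M,g)$, and assume that either \eqref{eq:aniso} holds or $\e$ is good. Then $(M,g)$ contains a smooth embedded area-constrained Willmore torus of area $a(\e)$, whose energy $W$ tends to $4\,\cC(\Sigma_n)$ as $\e\to0$.
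\end{pro}

\begin{proof}
We apply Proposition \ref{p:red} to $\Sigma=\Sigma_n$, and look for a local minimum of $\Phi$ in $\mathcal U$. The claim on the energy will follow from \eqref{eq:E}, \eqref{eq:exp}, Lemma \ref{l:chart}(i) and Lemma \ref{l:deg}.

\medskip\noindent\textbf{Step 1:} {\sl The case in which \eqref{eq:aniso} holds.}
Choose $R_0$ at $P_0$ so that $T=\operatorname{diag}(t_1,t_3,t_2)$ in this frame. Then
\[
\tfrac49t_1+\tfrac29t_3+\tfrac13t_2=\tfrac13f-\tfrac19(t_3-t_1)<-\tfrac1{36}(t_3-t_1).
\]
Since $|T|\le C(t_3-t_1)$ at $P_0$, Proposition \ref{p:test} gives, for $n\ge n_0$,
\[
\int_{F_n(\Sigma_n)}T_{P_0}(R_0\nu,R_0\nu)\,d\sigma=:-c_1<0 .
\]
For fixed $\xi_0>0$ and small $\e$, the compact set $O(M)\times\{\xi\ge\xi_0\}$ lies in $\mathcal U$. On it \eqref{eq:exp}, Lemma \ref{l:chart}(i) and Lemma \ref{l:D}(b) give
\[
\e^{-2}\Phi(R,F)=\int_{F(\Sigma_n)}T_P(R\nu,R\nu)\,d\sigma+O(\e).
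\]
When $\xi=\xi_0$, the integral is at least $\frac{4\pi}3f(P)-C\sqrt{\xi_0}\ge-C\sqrt{\xi_0}$, by Lemma \ref{l:deg}. Choose $\xi_0<\xi(F_n)$ with $C\sqrt{\xi_0}<c_1/2$. For small $\e$, the minimum of $\Phi$ is then attained where $\xi>\xi_0$.

\medskip
From now on \eqref{eq:aniso} fails and $\e$ is good. Thus, with a universal constant,
\begin{equation}\label{eq:pinch}
|T|\le Cf\qquad\text{on }M .
\end{equation}
If $V(r)=0$ for some $r>0$, then $T=0$ on a ball $B(P,r)$. In this case $h_R$ and $T_R$ vanish near $S_{F_n}$ for small $\e$, and $\phi_R(S_{F_n})$ is the desired torus. So we assume $V>0$, and put
\[
\eta(P):=\frac1\e\int_{B(P,\e)}f\,dv_g,\qquad \eta_0:=\frac{V(\e)}\e,\qquad\text{so that}\quad 0<\eta_0\le\eta(P)\le C\e^2 .
\]
With $N$ as in Proposition \ref{p:red}, we minimize $\Phi$ over the compact set
\[
\mathcal O:=\big\{(R,F)\;:\;\xi(F)^{4N}\ge\eta(P)\big\}.
\]

\noindent\textbf{Step 2:} {\sl For small $\e$ one has $\mathcal O\subset\mathcal U$. Where $\xi^{4N}=\eta$, one has $\Phi\ge(1-o(1))\eta_0$, uniformly as $\e\to0$.}

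By \eqref{eq:pinch}, $\|T_R\|_{L^1(B_1)}\le C\eta$. Lemma \ref{l:chart}(iii), with $\vartheta=1/(16N)$ and $j=8N$, gives
\begin{equation}\label{eq:beta}
\beta\le\beta\big(R,1+C\sqrt\xi\big)\le C\big(\eta^{1-\vartheta}+\e^2\xi^{4N}\big).
\end{equation}
Hence $\xi^{-N}\beta\le C(\eta^{3/4-\vartheta}+\e^2)\to0$ on $\mathcal O$, which proves the inclusion.

Let now $\xi^{4N}=\eta$. The right-hand side of \eqref{eq:beta} is then $O(\eta^{1-\vartheta})$. By \eqref{eq:exp} and Lemma \ref{l:deg},
\[
\Phi=\int_{S^2}T_R(\nu,\nu)\,d\sigma+O\big(\eta^{1+\vartheta}+\eta^{7/4-2\vartheta}\big)=\int_{\pa B(P,\e)}T(\nu,\nu)\,d\sigma_g+o(\eta).
\]
In the second equality we used $\phi_R(S^2)=\pa B(P,\e)$; the two integrals differ by $O(\eta^{2-2\vartheta})$. We evaluate the last one by the Pohozaev identity, as in \cite{LMS}. The field $Y=\nabla\frac12\operatorname{dist}(P,\cdot)^2$ satisfies $\nabla Y=\mathrm{Id}+O(\e^2)$ on $B(P,\e)$. Since $\operatorname{div}T=0$, \eqref{eq:pinch} gives
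\[
\int_{\pa B(P,\e)}T(\nu,\nu)\,d\sigma_g=\frac1\e\int_{B(P,\e)}\la T,\nabla Y\ra\,dv_g=(1+O(\e^2))\,\eta .
\]

\noindent\textbf{Step 3:} {\sl There is a universal $c_2<1$ such that $\min_{\mathcal O}\Phi\le c_2\eta_0$ for $n\ge n_0$ and small $\e$.}

Fix $\delta_1<\delta_2<\delta_3<\delta$ with $c_*<6\rho\rho_-\delta_1$. Fix also a smooth radial probability density $\chi$ supported in $\{\delta_1\le|w|\le\delta_2\}$. The convolution $\varsigma_r*\varsigma_\rho$, for $r<\rho$, has density $(8\pi\rho r|y|)^{-1}$ on $\{\rho-r<|y|<\rho+r\}$ and vanishes elsewhere. Hence
\begin{equation}\label{eq:shell}
\tfrac{4\pi}3\,\chi*\varsigma_\rho\le\frac1{6\rho\rho_-\delta_1}\,\mathbf 1_{\{\rho-\delta_2\le|y|\le\rho+\delta_2\}} .
\end{equation}
Let $P_0$ attain the minimum defining $V(\rho_+\e)$, and let $R_0$ be a frame at $P_0$. By \eqref{eq:pinch} and \eqref{eq:good},
\begin{equation}\label{eq:P0}
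\frac1\e\int_{B(P_0,\rho_+\e)}|T|\,dv_g\le C\eta_0,\qquad \frac1\e\int_{B(P_0,\rho_+\e)\setminus B(P_0,\rho_-\e)}f\,dv_g\le c_*\eta_0 .
\end{equation}
For $|w|\le\delta_2$ let $R_w$ be the radial parallel transport of $R_0$ to $\phi_{R_0}(w)$. We average $\Phi(R_wO,F_n)$ over $O\in O(3)$ with the Haar measure, and over $w$ with the density $\chi$. For small $\e$ all these points lie in $\mathcal O$.

By Proposition \ref{p:test}, for $n\ge n_0$ and small $\e$ we have $0\notin S_{F_n}$ and $\frac12\le r(F_n)<\rho+\delta_3-\delta_2$ (here $\rho=0.67\ldots$). So $\phi_{R_wO}(B_{r(F_n)})\subset B(P_0,\rho_+\e)$. Lemma \ref{l:chart}(iii) with $r'=r=r(F_n)$, together with \eqref{eq:P0}, gives $\beta\le C\eta_0^{3/4}$. Thus the error in \eqref{eq:exp} is $o(\eta_0)$.

The average over $O$ of $h_{R_wO}=O^*h_{R_w}$ is $O(3)$-invariant. By Lemma \ref{l:D}(c), the term $\cD$ in \eqref{eq:exp} has average zero.

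For the remaining term, note that
\[
y:=\phi_{R_0}^{-1}\big(\phi_{R_wO}(\lambda_0x)\big)=w+Ox+O(\e^2)
\]
in $C^1$ with respect to $(w,x)$. For each fixed $O$ and $x\in F_n(\Sigma_n)$, change variables from $w$ to $y$. The average of the remaining term becomes
\[
\int\la T_{R_0},\chi*\bar\mu_n\ra\,dy+O(\e^2)\|T_{R_0}\|_{L^1(B_{\rho+\delta_3})}.
\]
By \eqref{eq:P0}, this $L^1$ norm is at most $C\eta_0$ with $C$ universal. By Proposition \ref{p:test}, $\chi*\bar\mu_n$ is supported in $B_{\rho+\delta_3}$, and
\[
\epsilon_n:=\big\|\chi*\bar\mu_n-\tfrac{4\pi}3(\chi*\varsigma_\rho)\,\mathrm{Id}\big\|_{L^\infty}\to0 .
\]
Finally, by \eqref{eq:pinch}, $\operatorname{tr}_{g_0}T_{R_0}\,dy$ is $1+O(\e^2)$ times the pull-back of $\e^{-1}f\,dv_g$. So \eqref{eq:shell} and \eqref{eq:P0} bound the average of $\Phi$ by
\[
\Big(\frac{c_*}{6\rho\rho_-\delta_1}+C\epsilon_n+o(1)\Big)\eta_0 .
\]
The first fraction is less than $1$, and Step 3 follows if $n_0$ is large.

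\medskip
By Steps 2 and 3, the minimum of $\Phi$ over $\mathcal O$ is attained where $\xi^{4N}>\eta$. It is therefore a critical point, and Proposition \ref{p:red} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Fix $j$. By Theorem \ref{t:3} and Lemma \ref{l:pinkall}, there are $n_1,\dots,n_j\ge n_0$ such that the tori $\Sigma_{n_i}$ are non-degenerate and have distinct energies. Under $(H3)$ we have \eqref{eq:aniso}. Under $(H1)$ or $(H2)$ every small $\e$ is good, by Lemma \ref{l:good}(i). In either case, for every small $\e$, Proposition \ref{p:main} gives $j$ tori of area $a(\e)$ with energies close to the distinct numbers $4\,\cC(\Sigma_{n_i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Take $r_j$ from Lemma \ref{l:good}(ii). After passing to a subsequence, the previous argument gives $j$ tori with distinct energies for each $\e\in[r_j,\Lambda r_j]$. Since $a(\Lambda r)/a(r)\to\Lambda^2>\Lambda$ as $r\to0$, we can take $a_j:=a(r_j)$.
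\end{proof}

\section{Appendices}

\subsection{Appendix I: the function $\Theta$}
At $m=q/\tau$ we have $w=0$, so $\Theta=2\pi$. As $m\to0$, the integral $w\int_0^\ell\Pi^{-1}$ concentrates at the two zeros of $k$, where $|k'|=2pq\tau^{-2}$. Each zero contributes $\pi$, so $\Theta\to0$.

Put $y=m\tau$, $\alpha=p^2/(p^2+y^2)$ and $b=\sqrt{(\alpha-p^2)(1-\alpha)/\alpha}=yJ/(p^2+y^2)$. Then
\[
2\pi-\Theta=G(\alpha,p):=4b\int_0^{\KK}\frac{dv}{1-\alpha\operatorname{sn}^2v}.
\]
The differentiation formulas for the complete elliptic integral of the third kind \cite[\S710]{BF} give
\[
\pa_\alpha G=\frac{2\big(\alpha\EE-(\alpha-p^2)\KK\big)}{\alpha^2b},\qquad \pa_pG=-\frac{4bp\,\EE}{q^2(\alpha-p^2)} .
\]
Since $(\alpha-p^2)/\alpha=q^2-y^2$, it follows that
\[
d\Theta=\frac4J\big(\EE-(q^2-y^2)\KK\big)\Big(dy-y\frac{dp}p\Big)+\frac{4y(p^2+y^2)}{q^2J}\,\EE\,\frac{dp}p .
\]
Inserting $dy=\tau\,dm+m\,d\tau$ and $p\,dp=-\tau\,d\tau$ gives \eqref{eq:dTheta}. The positivity follows from $\EE-q^2\KK=p^2\int_0^\KK\cn^2>0$.

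\subsection{Appendix II: proof of Lemma \ref{l:id}}
Write $\mu=im$, $\lambda=\mu^2$ and $Y=k'$. By \eqref{eq:L}, $L_m=L^0+\mu L^1$, where
\begin{align*}
L^0u&=u''''+\big((5Q-4+2\lambda)u'\big)'+\big(3Y^2-2Q^2+(8+\lambda)Q+\lambda^2+4\lambda\big)u,\\
L^1u&=4ku'+2Yu .
\end{align*}
We use $Y'=-kQ$, $Q'=kY$ and $k^2=2Q-4$ throughout.

\medskip
(i) Put $u=2x-\mu y$ and $v=2y+\mu x$. Then $2u+\mu v=\kappa x$, $2v-\mu u=\kappa y$, and
\[
u'=kv+2z,\qquad v'=-ku+\mu z,\qquad z'=-2u-\mu v .
\]
Successive differentiation gives
\begin{align*}
u''&=-(k^2+4)u+(Y-2\mu)v+\mu kz,\\
u'''+(5Q-4+2\lambda)u'&=-3kYu+(k^2+\lambda)kv+(3k^2+2\mu Y+4+2\lambda)z,\\
L_mu&=-\mu\big(2Y+\mu(Q-\kappa)\big)u-\mu\big(\mu Y-2(Q-\kappa)\big)v+\mu\kappa kz=-\mu\kappa I .
\end{align*}

(ii) We have $\psi''=-(Q+\lambda)\psi$, $k\psi'=Y\psi-\chi$ and $\chi'=\lambda k\psi$. The function in the statement is $u=u_0+\mu u_1$, where
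\[
u_0=Y\chi-2\lambda(Q+2+2\lambda)\psi,\qquad u_1=(Q-2-2\lambda)\chi+2\lambda Y\psi .
\]
The derivatives of $u_0$ and $u_1$ are
\begin{align*}
ku_0'={}&\big(-2Q^2+(4+2\lambda)Q+4\lambda+4\lambda^2\big)\chi-4\lambda Y(Q+\lambda)\psi,\\
ku_1'={}&Y(2Q-4-2\lambda)\chi+\lambda\big(2Y^2-2Q^2-4\lambda Q+8+8\lambda\big)\psi,\\
u_0''={}&Y(4+3\lambda-3Q)\chi+\lambda\big(2Q^2-4Y^2+(4+6\lambda)Q+4\lambda+4\lambda^2\big)\psi,\\
u_1''={}&\big(Y^2-2Q^2+(4+3\lambda)Q+2\lambda+2\lambda^2\big)\chi-\lambda Y(6Q+4+6\lambda)\psi,\\
u_0''''={}&Y\big(27Q^2-3Y^2-(60+30\lambda)Q+16-15\lambda^2\big)\chi+\lambda Y^2(46Q-4+28\lambda)\psi\\
&+\lambda\big(-14Q^3-(4+32\lambda)Q^2+(48+40\lambda-10\lambda^2)Q-4\lambda^2-4\lambda^3\big)\psi,\\
u_1''''={}&\big(Y^2(28+14\lambda-18Q)+12Q^3-(32+16\lambda)Q^2+(16-15\lambda^2)Q-2\lambda^2-2\lambda^3\big)\chi\\
&+\lambda Y\big(44Q^2-16Y^2+60\lambda Q-48-40\lambda+10\lambda^2\big)\psi .
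\end{align*}
Substituting, we find
\begin{align*}
L^1u_0=-L^0u_1&=\big(2Y^2-8Q^2+(16+8\lambda)Q+16\lambda+16\lambda^2\big)\chi-\lambda Y(20Q+8+24\lambda)\psi,\\
\lambda L^1u_1=-L^0u_0&=\lambda Y(10Q-20-12\lambda)\chi+\lambda^2\big(12Y^2-8Q^2-16\lambda Q+32+32\lambda\big)\psi .
\end{align*}
Hence $L_mu=(L^0u_0+\lambda L^1u_1)+\mu(L^0u_1+L^1u_0)=0$. \qed

\end{document}
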